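\documentclass[prb,twocolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tp}{\mathsf{t}}

\begin{document}

\title{Many-body symmetries, large blocks, and ground states:\\
the Tenfold Way without a single-particle action}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Tenfold Way classifies the quadratic fermion Hamiltonians that commute with a group of symmetries, provided that the symmetries act linearly on the field operators. We remove this proviso. Take any group of parity-preserving linear and antilinear automorphisms of the fermion algebra, with no assumption of locality, compactness or translation invariance. The bounded invariant Hamiltonians then split into two independent parts. On the first, the group acts linearly and the ten classes appear. On the second, each Hamiltonian is a direct sum of finite matrices, up to terms that commute with all the Hamiltonians. Hence every infinite-dimensional irreducible block belongs to one of the ten classes. If the group is generated by operations that spread a Majorana operator over at most $m$ others, the same holds for every block of dimension at least $m^3$, at any system size.
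\end{abstract}

\maketitle

A free Hamiltonian can have symmetries that are not free. The best-known case involves eight Majorana operators and the quartic interaction with which Fidkowski and Kitaev connected two topological phases of a wire \cite{FK}. The unitaries generated by this interaction turn a field operator into a polynomial of higher degree. The quadratic Hamiltonians commuting with them form the algebra $\mathfrak{spin}(7)$, and this space of $8\times 8$ matrices is absent from the Tenfold Way.

There is no contradiction, because the classification assumes that symmetries come from single-particle space. Zirnbauer states this restriction explicitly and notes that it leaves out symmetries arising at the many-particle level \cite{Z}. One should therefore ask whether such symmetries can produce a new class for an extended system, with arbitrarily many coupled modes. We shall prove that they cannot. The three parts of the title give the order of the discussion.

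\section{Many-body symmetries}

Let $V$ be a real separable Hilbert space of even or infinite dimension; its complexification is Nambu space. The fermion algebra $\cA$ is the $C^*$-algebra generated by self-adjoint fields $\gamma(f)$, linear in $f\in V$, with
\[
\gamma(f)\gamma(g)+\gamma(g)\gamma(f)=2\langle f,g\rangle .
\]
Given an orthonormal basis $(e_x)$, we write $\gamma_x=\gamma(e_x)$. An orthogonal operator $O$ on $V$ defines the Bogoliubov transformation $\Gamma(O):\gamma(f)\mapsto\gamma(Of)$. Fermion parity is $\Gamma(-1)$.

By a \emph{symmetry} we mean any linear or antilinear $*$-automorphism $\alpha$ of $\cA$ that commutes with fermion parity. We put $\epsilon(\alpha)=1$ in the linear case and $\epsilon(\alpha)=-1$ in the antilinear case. In a finite system, $\alpha$ is conjugation by an arbitrary unitary or anti-unitary operator on Fock space that preserves or reverses parity. In an infinite system the definition includes quantum cellular automata and the time evolutions of short-range interacting Hamiltonians.

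A quadratic Hamiltonian $H=\frac{\ii}{4}\sum a_{xy}\gamma_x\gamma_y$ is specified by a skew operator $a$ on $V$. We always take $a$ to be bounded, as it is in lattice models with bounded couplings of finite range. It is invariant under $\alpha$ if
\begin{equation}\label{inv}
\alpha\,\Gamma(\ee^{ta})=\Gamma(\ee^{\epsilon(\alpha)ta})\,\alpha\qquad(t\in\mathbb R).
\end{equation}
In a finite system this says that $\alpha(H)=H$. For a group $G$ of symmetries, let $\cH$ be the set of all $a$ that are invariant under $G$. By the Trotter formula, $\cH$ is a real vector space.

A \emph{block} is a minimal nonzero closed $\cH$-invariant subspace $B\subset V$. We call $B$ \emph{classical} if it is a Hilbert space over $\mathbb F=\mathbb R$, $\mathbb C$ or $\mathbb H$ and $\cH|_B$ has one of two forms. Either it consists of all bounded skew $\mathbb F$-linear operators, or it consists of all those which anticommute with a fixed isometry $u$, where $u^2=\pm1$. The operator $u$ is $\mathbb F$-linear, or possibly antilinear if $\mathbb F=\mathbb C$. These are the ten families of Cartan:
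\[
\begin{array}{c|cccc}
\mathbb F & \text{no }u & u^2=1 & u^2=-1 & u\text{ antilinear}\\ \hline
\mathbb R & BD & BD\mathrm{I} & D\mathrm{III} & \\
\mathbb C & A & A\mathrm{III} & A\mathrm{III} & A\mathrm{I},\ A\mathrm{II}\\
\mathbb H & C & C\mathrm{II} & C\mathrm{I} &
\end{array}
\]
Two examples show what a general theorem has to allow for.

\subsection{Eight Majorana operators}

Let $V=\mathbb R^8$, and let $Q$ be the quartic operator whose coefficients are those of the Cayley four-form. Let $G$ consist of the conjugations by $\ee^{\ii sQ}$. Then $\cH$ is the Lie algebra of the stabilizer of that form. It is $\mathfrak{spin}(7)$, has dimension $21$, and acts irreducibly \cite{HL,FK}.

This block is not classical. The commutator of two operators anticommuting with $u$ commutes with $u$, so a non-abelian Lie algebra can only belong to the first column of the table. On $\mathbb R^8$ that column offers $\mathfrak{so}(8)$, $\mathfrak u(4)$ and $\mathfrak{sp}(2)$, of dimensions $28$, $16$ and $10$.

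\subsection{A linear dispersion}\label{linear}

Nonlinear symmetries are also compatible with continuous spectrum. The following is a standard construction with smeared interactions, of the kind used in \cite{NT}.

Choose unit vectors $v_1,\dots,v_4\in L^2(\mathbb R;\mathbb R)$. The Fourier transform $\hat v_j$ is to be smooth, even, nonnegative, positive at $\pm j$, and supported within distance $1/4$ of $\pm j$. Let $O_t=\ee^{ta}$ be translation, and let $V$ be the closed span of the $O_tv_j$. Then $a$ is bounded and has no eigenvalues. Put
\[
q_t=\prod_{j=1}^4\gamma(O_tv_j),\qquad
\delta_R=\ii\Big[\int_{-R}^Rq_t\,dt,\ \cdot\ \Big].
\]
The overlaps $c_j(t)=\langle v_j,O_tv_j\rangle$ are integrable, and
\[
[q_t,\gamma(O_sv_j)]=\pm2c_j(s-t)\prod_{l\ne j}\gamma(O_tv_l).
\]
So $\delta_R$ turns a product of $n$ such fields into an integral of products of $n+2$ fields. The total weight is at most $Cn$, where $C=2\max_j\|c_j\|_1$. It follows that $\|\delta_R^p\gamma(O_sv_j)\|\le(2C)^pp!$, and each of these terms converges as $R\to\infty$.

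For $|\lambda|<1/(2C)$, the automorphisms $\ee^{\lambda\delta_R}$ therefore converge pointwise to an automorphism $\alpha_\lambda$, whose inverse is $\alpha_{-\lambda}$. It commutes with $\Gamma(O_t)$, since shifting the range of integration does not change the limit. The term of first order in $\alpha_\lambda(\gamma(v_1))$ is cubic, with Fourier kernel proportional to
\[
\hat v_1(k_2+k_3+k_4)^2\,\hat v_2(k_2)\,\hat v_3(k_3)\,\hat v_4(k_4).
\]
This is nonzero at $(2,3,-4)$. Thus $\alpha_\lambda$ is not a Bogoliubov transformation for small $\lambda\neq0$.

\section{Large blocks}

Dyson's classification \cite{Dyson} was extended to ten classes by Altland and Zirnbauer \cite{AZ}. Heinzner, Huckleberry and Zirnbauer proved that the extension is complete \cite{HHZ}. Later work has allowed more general groups \cite{FM}, treated the topology of ground states \cite{KZ}, and admitted interactions in the Hamiltonian \cite{AHS,MV}. In all of these the symmetries act linearly on the fields.

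There are also criteria for an automorphism to act linearly. Hugenholtz and Kadison \cite{HK} and Wolfe \cite{Wolfe} proved this for automorphisms that map the whole family of quasi-free states onto itself, and Wolfe gave counterexamples in finite dimension. Commutants of groups of quasi-free automorphisms are the subject of a paper by Kishimoto \cite{Kishimoto}. We have not been able to consult it, and we claim no priority for special cases of Corollary~\ref{ensemble} below.

For conserved charges, Murthy and Srednicki argued that local ones are quadratic when the dynamics is delocalizing \cite{MS}. Ampelogiannis and Doyon determined all extensive number-conserving charges of the uniform tight-binding chain \cite{AD}. These works start from given states or a given dynamics. Here we start from an arbitrary group and determine the structure of all its invariant Hamiltonians.

\subsection{The Tenfold Way for arbitrary symmetries}

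Let $G$ be any group of symmetries. Separate the fields on which it acts linearly from the others:
\[
W=\{w\in V:\alpha(\gamma(w))\in\gamma(V)\text{ for all }\alpha\in G\},
\]
and $Z=W^\perp$. The earlier classifications concern the case $Z=0$.

\begin{theorem}\label{main}
(a) The space $\cH$ is a direct sum $\cH_W\oplus\cH_Z$ of spaces of operators supported on $W$ and on $Z$. The group acts on $W$ by an orthogonal representation $\rho$, and $\cH_W$ consists of all bounded skew operators $b$ on $W$ with
\begin{equation}\label{lin}
\rho(\alpha)\,b\,\rho(\alpha)^{-1}=\epsilon(\alpha)\,b\qquad(\alpha\in G).
\end{equation}
Every block in $W$ is classical.

(b) There is an orthogonal decomposition $Z_{\mathbb C}=\bigoplus_\sigma\mathbb C^{d_\sigma}\otimes M_\sigma$, with every $d_\sigma$ finite, in which all $a\in\cH$ take the form
\begin{equation}\label{form}
\ii a|_{Z_{\mathbb C}}=\bigoplus_\sigma\big(h_\sigma(a)\otimes1+1\otimes\eta_\sigma(a)\big).
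\end{equation}
The $h_\sigma(a)$ are Hermitian matrices. The $\eta_\sigma(a)$, $a\in\cH$, are bounded self-adjoint operators that commute with one another.

(c) Every infinite-dimensional block lies in $W$ and is classical.
\end{theorem}

Parts (a) and (b) describe all of $V$, including continuous parts that are not sums of blocks. The first example shows that (c) fails for finite-dimensional blocks. The second shows that $\eta_\sigma(a)$ can have continuous spectrum.

For finite systems we need a quantitative statement. Fix an orthonormal basis $(e_x)$. A symmetry has \emph{width} at most $m$ if each $\alpha(\gamma_x)$ and each $\alpha^{-1}(\gamma_x)$ is a polynomial in at most $m$ of the $\gamma_y$. For instance, a cellular automaton of range $r$ on $\mathbb Z^d$, with $n$ Majorana operators per site, has width at most $n(2r+1)^d$. Permuting the sites does not change the width.

\begin{theorem}\label{width}
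Let $G$ be generated by symmetries of width at most $m$, and put $D=m^2(m-1)$. Then $Z$ is an orthogonal sum of blocks of dimension at most $D$. Every block of larger dimension lies in $W$ and is classical.
\end{theorem}

The bound does not depend on the size of the system, and the Hamiltonians need not be local.

The proofs rest on one trilinear map, which measures the failure of a symmetry to be linear. Its continuity properties force the time evolutions on $Z$ to generate locally compact groups. Boundedness of the Hamiltonians then reduces these groups to finite matrices. Before that, we set up the notation and deal with $W$.

\subsection{The linear part}

The algebra $\cA$ has a unique tracial state $\mathrm{tr}$. Hence every symmetry preserves the norm $\|A\|_2=\mathrm{tr}(A^*A)^{1/2}$. The ordered monomials in the $\gamma_x$ are an orthonormal basis for this norm. For $g\in V$ define
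\[
\partial_gA=\tfrac12\big(\gamma(g)A-\Gamma(-1)(A)\,\gamma(g)\big).
\]
Up to a sign, $\partial_{e_x}$ deletes $\gamma_x$ from a monomial that contains it, and it annihilates all other monomials. Therefore
\[
\begin{gathered}
\|\partial_gA\|_2\le\|g\|\,\|A\|_2,\qquad \partial_g\partial_k=-\partial_k\partial_g,\\
\Gamma(O)\,\partial_g=\partial_{Og}\,\Gamma(O).
\end{gathered}
\]
If $\partial_gA=0$ for all $g$ in a closed subspace $U$, then the expansion of $A$ in an adapted basis involves only fields from $U^\perp$.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
The subspace $W$ is closed. Since $G$ is a group, it preserves $\gamma(W)$. The equation $\alpha(\gamma(w))=\gamma(\rho(\alpha)w)$ thus defines an orthogonal representation on $W$.

Let $a\in\cH$ and $w\in W$. By (\ref{inv}),
\[
\alpha(\gamma(\ee^{ta}w))=\gamma(\ee^{\epsilon(\alpha)ta}\rho(\alpha)w).
\]
So $a$ preserves $W$, hence also $Z$, and $a|_W$ satisfies (\ref{lin}).

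Conversely, let $b$ satisfy (\ref{lin}), and extend it by zero on $Z$. Then (\ref{inv}) holds for $b$ on $\gamma(W)$. For $z\in Z$, the odd element $\alpha(\gamma(z))$ anticommutes with $\gamma(W)$, so it is annihilated by every $\partial_w$ with $w\in W$. It is therefore fixed by $\Gamma(\ee^{tb})$, as is $\gamma(z)$. Thus (\ref{inv}) holds on $\gamma(Z)$ too, and $b\in\cH$. This proves the splitting and the description of $\cH_W$.

The remaining step is the usual reduction to real division algebras \cite{Dyson,HHZ,FM}, which works in any dimension. Let $\mathcal M$ be the weakly closed unital real algebra generated by $\cH_W$ on $W$, and let $B\subset W$ be a block. By Schur's lemma and the bicommutant theorem, $\mathcal M|_B$ is the algebra of all bounded $\mathbb F$-linear operators on $B$, for $\mathbb F=\mathbb R$, $\mathbb C$ or $\mathbb H$. Restriction identifies this algebra with $\mathcal Mp$ for a minimal central projection $p$ of $\mathcal M$.

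All of $\mathcal M$ commutes with $\rho(\alpha)$ for linear $\alpha$. If $G$ has no antilinear element, $\cH_W$ therefore contains every skew element of $\mathcal M$, and $B$ is classical. Otherwise an antilinear element induces an involutive $*$-automorphism $\theta$ of $\mathcal M$, and
\[
\cH_W=\{b\in\mathcal M:\ b^\tp=-b,\ \theta(b)=-b\}.
\]
If $\theta(p)\ne p$, then $\theta(p)p=0$. Each skew $b\in\mathcal Mp$ is then the restriction to $B$ of $b-\theta(b)\in\cH_W$, and again all skew operators occur.

If $\theta(p)=p$, then $\theta$ restricts to a $*$-automorphism of the algebra of all bounded $\mathbb F$-linear operators on $B$. Such an automorphism is conjugation by a unitary $u$, or possibly by an anti-unitary if $\mathbb F=\mathbb C$. Since $\theta^2=\mathrm{id}$, the operator $u^2$ is central. After a change of phase in the complex linear case, $u^2=\pm1$. So $B$ is classical.
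\end{proof}

The splitting also tells us where the blocks lie. If $\cH_WB\ne0$, then $B\cap W$ is a nonzero invariant subspace, so $B\subset W$. Likewise $\cH_ZB\neq0$ implies $B\subset Z$. If neither holds, $B$ is a line.

\subsection{A measure of nonlinearity}

Fix $\alpha\in G$. Define a bounded real-trilinear map, antisymmetric in its last two arguments, and its norm:
\[
\begin{gathered}
K(f,g,k)=\partial_g\partial_k\,\alpha(\gamma(f)),\\
\kappa(f,g,k)=\|K(f,g,k)\|_2 .
\end{gathered}
\]
Since $\alpha(\gamma(f))$ is odd, $\partial_k\alpha(\gamma(f))$ is half its anticommutator with $\gamma(k)$. This gives the reciprocity relation
\begin{equation}\label{recip}
\partial_k\,\alpha(\gamma(f))=\alpha\big(\partial_f\,\alpha^{-1}(\gamma(k))\big).
\end{equation}

Let $W_\alpha$ be the set of $k$ such that $K(f,g,k)=0$ for all $f$ and $g$. By (\ref{recip}), $k\in W_\alpha$ means that $\partial_f\alpha^{-1}(\gamma(k))$ is a scalar for every $f$. As $\alpha^{-1}(\gamma(k))$ is odd and self-adjoint, we find
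\[
W_\alpha=\{k\in V:\alpha^{-1}(\gamma(k))\in\gamma(V)\}.
\]
Hence $W=\bigcap_\alpha W_\alpha$, and $Z$ is the closed span of the spaces $Z_\alpha=W_\alpha^\perp$. By antisymmetry, $K$ is nondegenerate on $Z_\alpha$: if $k\in Z_\alpha$ and $K(f,g,k)=0$ for all $f\in V$ and $g\in Z_\alpha$, then $k=0$.

Let $\cO$ be the group generated by the evolutions $\ee^{a}$, $a\in\cH$. By (\ref{inv}), for each $O\in\cO$ there is an $O'\in\cO$ with $\Gamma(O)\alpha=\alpha\Gamma(O')$. Therefore
\begin{equation}\label{cov}
K(O'f,Og,Ok)=\Gamma(O)\,K(f,g,k).
\end{equation}
In particular, $\kappa$ is invariant, and $\cO$ preserves $Z_\alpha$.

The next lemma takes the place of locality. It is a form of the asymptotic anticommutativity familiar from the free Fermi gas \cite{HKK}.

\begin{lemma}\label{weak}
Let $f_n\to f$, $g_n\to g$ and $k_n\to k$ weakly in $V$, and suppose that one of the three sequences is constant. Then $K(f_n,g_n,k_n)\to K(f,g,k)$ in $\|\cdot\|_2$.
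\end{lemma}

\begin{proof}
For a polynomial $A$ we have $\partial_{g_n}A\to\partial_gA$, because only finitely many scalar products with $g_n$ enter. The operators $\partial_{g_n}$ are uniformly bounded. So $\partial_{g_n}A_n\to\partial_gA$ whenever $A_n\to A$ in $\|\cdot\|_2$.

If $f_n$ is constant, apply this twice. If $k_n$ is constant, (\ref{recip}) shows that $\partial_k\alpha(\gamma(f_n))\to\partial_k\alpha(\gamma(f))$, and we then apply $\partial_{g_n}$. The case of constant $g_n$ follows by antisymmetry.
\end{proof}

\subsection{Weak limits of time evolutions}

\begin{proposition}\label{lc}
The space $Z_\alpha$ is an orthogonal sum of closed $\cO$-invariant subspaces $Y$ with the following property. The nonzero weak limits of operators in $\cO|_Y$ are orthogonal, and they form a connected locally compact group.
\end{proposition}

\begin{proof}
Let $S$ be the closure of $\cO|_{Z_\alpha}$ in the weak operator topology. It is compact and metrizable. It is closed under transposition, and also under multiplication, which is separately continuous. Throughout the proof, $f\in V$ and $g,k\in Z_\alpha$.

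\emph{Step 1: $S$ consists of partial isometries.} Let $T\in S$. Choose $O_n\in\cO$ with $O_n\to T$ weakly on $Z_\alpha$ and, after passing to a subsequence, $O_n'\to T'$ weakly on $V$. By (\ref{cov}),
\begin{align*}
\kappa(O_n'f,O_ng,k)&=\kappa(f,g,O_n^\tp k),\\
\kappa(O_n'f,g,k)&=\kappa(f,O_n^\tp g,O_n^\tp k).
\end{align*}
Each of the four terms has a constant argument. Lemma~\ref{weak} gives
\begin{align*}
\kappa(T'f,Tg,k)&=\kappa(f,g,T^\tp k),\\
\kappa(T'f,g,k)&=\kappa(f,T^\tp g,T^\tp k).
\end{align*}
Put $P=T^\tp T$. Replace $k$ by $Tk$ in the first equation, and $(g,k)$ by $(Tg,Tk)$ in the second. Both left sides become $\kappa(T'f,Tg,Tk)$, which is symmetric in $g$ and $k$. Hence
\begin{equation}\label{three}
\kappa(f,g,Pk)=\kappa(f,Pg,Pk)=\kappa(f,Pg,k).
\end{equation}
The equality of the outer terms, applied with $Pk$ in place of $k$, gives $\kappa(f,Pg,Pk)=\kappa(f,g,P^2k)$. By induction,
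\[
\kappa(f,g,Pk)=\kappa(f,g,P^nk)\qquad(n\ge1).
\]
Since $0\le P\le1$, the powers $P^n$ converge strongly to the projection $E$ onto $\ker(1-P)$. So $\kappa(f,g,Pk)=\kappa(f,g,Ek)$. Replacing $k$ by $(1-E)k$ gives $K(f,g,(P-E)k)=0$. By nondegeneracy, $P=E$ is a projection.

\emph{Step 2: these projections generate an atomic algebra.} Let $\mathcal E=\{T^\tp T:T\in S\}$, a set of projections contained in $S$. Any two of them commute. Indeed, for $E,F\in\mathcal E$ the operator $FEF=(EF)^\tp EF$ is a projection. This says that $FE(1-F)EF=0$. Thus $(1-F)EF=0$, and $EF=FEF$ is symmetric.

For $E\in\mathcal E$, equation (\ref{three}) shows that $K(f,Eg,(1-E)k)$ and $K(f,(1-E)g,Ek)$ vanish. So the identity
\begin{equation}\label{centroid}
K(f,cg,k)=K(f,g,ck)
\end{equation}
holds for $c\in\mathcal E$. It passes to linear combinations, products of commuting operators, and weak limits. It therefore holds on the commutative weakly closed real algebra $\mathcal C$ generated by $\mathcal E$.

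Suppose that $\mathcal C$ had a summand without minimal projections, with unit $p\ne0$. That summand is isomorphic to $L^\infty([0,1];\mathbb R)$. The Rademacher functions give elements $r_n$ with $r_n^2=p$ and $r_n\to0$ weakly. By (\ref{centroid}) and Lemma~\ref{weak},
\[
K(f,pg,k)=K(f,r_ng,r_nk)\to0 .
\]
Nondegeneracy gives $p=0$, a contradiction. So $Z_\alpha$ is the orthogonal sum of the ranges $Y$ of the minimal projections of $\mathcal C$.

\emph{Step 3: each $Y$ carries a locally compact group.} Conjugation by $\cO$ preserves $\mathcal E$, so $\cO$ permutes the spaces $Y$. For $0\ne y\in Y$ and small $t$, the vector $\ee^{ta}y$ is not orthogonal to $y$. Hence $\ee^{ta}Y=Y$, and all of $S$ preserves $Y$.

For $T\in S$, each of $T^\tp T$ and $TT^\tp$ restricts on $Y$ to $0$ or $1$. So $T|_Y$ is zero or orthogonal, and $L=S|_Y\setminus\{0\}$ is a group. It is a topological group, because the weak and strong topologies agree on orthogonal operators. It is open in the compact Hausdorff space $S|_Y$, hence locally compact. It is connected, because the path-connected subgroup $\cO|_Y$ is dense in it.
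\end{proof}

\subsection{From locally compact groups to finite matrices}

We now use that the Hamiltonians are bounded. The argument is in the spirit of Singer's theorem on norm-continuous representations \cite{Singer}. Besides the Peter--Weyl theorem, it needs three classical facts.
\begin{itemize}
\item A connected locally compact group has a compact normal subgroup whose quotient is a Lie group (Gleason--Yamabe \cite{MZ}).
\item A connected Lie group with compact semisimple Lie algebra is compact (Weyl).
\item The commutator of two bounded operators is never a nonzero scalar (Wintner--Wielandt \cite{Wielandt}).
\end{itemize}
Let $\mathfrak g$ be the Lie algebra generated by $\cH$, and put $\mathfrak g'=[\mathfrak g,\mathfrak g]$.

\begin{lemma}\label{finite}
Each space $Y$ of Proposition~\ref{lc} is an orthogonal sum of finite-dimensional $\mathfrak g'$-invariant subspaces.
\end{lemma}

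\begin{proof}
Let $L$ be the group of Proposition~\ref{lc}. Let $\mathfrak l$ be the set of bounded skew operators $b$ on $Y$ such that $\ee^{tb}\in L$ for all $t$. It contains $\cH|_Y$ and is invariant under conjugation by $L$. Since $L$ is closed in norm, the formulas
\begin{align*}
\ee^{b+c}&=\lim_n\big(\ee^{b/n}\ee^{c/n}\big)^n,\\
\ee^{[b,c]}&=\lim_n\big(\ee^{b/n}\ee^{c/n}\ee^{-b/n}\ee^{-c/n}\big)^{n^2}
\end{align*}
show that $\mathfrak l$ is a Lie algebra. So it contains $\mathfrak g|_Y$.

Choose a compact normal subgroup $N$ for which $L/N$ is a Lie group, and let $\pi:L\to L/N$ be the quotient map. Define $X_b$ in the Lie algebra of $L/N$ by $\pi(\ee^{tb})=\exp(tX_b)$. The two formulas above also hold in $L/N$, so $b\mapsto X_b$ is a homomorphism of Lie algebras. Call its image $\mathfrak l_0$.

This homomorphism is bounded. Otherwise there would be $b_n$ with $\|b_n\|\to0$ and $X_{b_n}\to X\ne0$. Then $\exp(tX)=\lim\pi(\ee^{tb_n})=1$ for all $t$, which is impossible.

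Conjugation by $L$ preserves the operator norm. The image of the unit ball of $\mathfrak l$ is therefore a bounded neighborhood of zero in $\mathfrak l_0$, invariant under the adjoint action of $L/N$. Consequently $\mathfrak l_0$ has an invariant scalar product, and $[\mathfrak l_0,\mathfrak l_0]$ is compact semisimple or zero. The connected subgroup $C\subset L/N$ with this Lie algebra is compact, and so is $\pi^{-1}(C)$.

The group $\pi^{-1}(C)$ contains $\ee^{tb}$ for all $b\in[\mathfrak l,\mathfrak l]$, and it acts strongly continuously on $Y$. The Peter--Weyl theorem gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
The spaces $Y$, taken over all $\alpha\in G$, span a dense subspace of $Z$. By Lemma~\ref{finite}, $Z_{\mathbb C}$ is the closed span of finite-dimensional $\mathfrak g'$-invariant subspaces. It is thus an orthogonal sum of finite-dimensional irreducible ones. Collecting equivalent summands gives $Z_{\mathbb C}=\bigoplus_\sigma\mathbb C^{d_\sigma}\otimes M_\sigma$. The von Neumann algebra generated by $\mathfrak g'$ on this space is
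\[
\mathcal N=\bigoplus_\sigma\mathrm{Mat}_{d_\sigma}(\mathbb C)\otimes1 .
\]

Let $a\in\cH$. From $[a,\mathfrak g']\subset\mathfrak g'$ we get $[a,\mathcal N]\subset\mathcal N$. For a central projection $p$ of $\mathcal N$ this gives $[a,p]=[a,p^2]=2p[a,p]$, and hence $[a,p]=0$. So $a$ preserves each summand.

On a summand, $[\ii a,\cdot\,]$ is a derivation of a matrix algebra. It equals $[h_\sigma(a),\cdot\,]$ for a unique traceless matrix $h_\sigma(a)$, which is Hermitian because $\ii a$ is. The difference $\ii a-h_\sigma(a)\otimes1$ commutes with the matrix algebra, so it has the form $1\otimes\eta_\sigma(a)$. This is (\ref{form}).

Finally, $[a,b]\in\mathcal N$ on $Z_{\mathbb C}$ for $a,b\in\cH$. Hence $[\eta_\sigma(a),\eta_\sigma(b)]$ is a scalar, and by the Wintner--Wielandt theorem it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
We show more: no subset of $\cH$ acts irreducibly on an infinite-dimensional closed subspace of $Z$. Suppose that one does. The complexification of that subspace has at most two irreducible constituents, and they are infinite-dimensional. Projecting one of them to a suitable summand gives an infinite-dimensional irreducible subspace of some $\mathbb C^{d_\sigma}\otimes M_\sigma$.

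The von Neumann algebra generated by the subset on this summand then has a direct summand isomorphic to the algebra of all bounded operators on $\ell^2$. So it contains infinitely many nonzero, mutually orthogonal, equivalent projections. By (b), however, it consists of $d_\sigma\times d_\sigma$ matrices over a commutative algebra. Taking matrix traces shows that there can be at most $d_\sigma$ such projections.

An infinite-dimensional block therefore lies in $W$, and it is classical by (a).
\end{proof}

\begin{corollary}\label{ensemble}
Suppose that $V$ is an orthogonal sum of infinite-dimensional subspaces, each irreducible under a given family of bounded Hamiltonians. Then every common symmetry of the family acts linearly on the fields.
\end{corollary}

\begin{proof}
Let $G$ be the group of all common symmetries. The projection onto $Z$ commutes with the family. On each irreducible summand it is therefore zero or a multiple of an isometry. The preceding proof excludes the second case, so $Z=0$.
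\end{proof}

Two Hamiltonians can be enough. Take nearest-neighbor hopping on a half-line, with and without an impurity potential at the end site. Their difference is a multiple of the projection onto that site, and the site is cyclic for the hopping. So the pair is irreducible, and all its many-body symmetries come from single-particle space.

\subsection{Symmetries of finite width}

For finite width, the analysis of weak limits can be replaced by counting. The \emph{support} of a subspace is the set of $y$ for which $e_y$ is not orthogonal to it.

\begin{proposition}\label{supp}
If $\alpha\in G$ has width at most $m$, then $Z_\alpha$ is the closed span of $\cH$-invariant subspaces whose supports have at most $D=m^2(m-1)$ elements.
\end{proposition}

\begin{proof}
For $f\in V$, let $R(f)$ be the orthogonal complement of $\{g:K(f,g,\cdot\,)=0\}$. The spaces $R(e_x)$ have dimension at most $m$, and their closed span is $Z_\alpha$. By (\ref{cov}), $R(O'f)=OR(f)$.

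Call $y\ne z$ \emph{partners} if $\gamma_y$ and $\gamma_z$ both occur in some $\alpha(\gamma_x)$. By (\ref{recip}), each $\gamma_z$ occurs in at most $m$ of the $\alpha(\gamma_x)$. So each index has at most $m(m-1)$ partners. For every $f$, the value $K(f,e_y,e_z)$ vanishes unless $y$ and $z$ are partners.

We claim that
\begin{equation}\label{count}
|\mathrm{supp}\,R(f)|\le m(m-1)\dim R(f).
\end{equation}
Pick $y_1$ in the support, and $z_1$ with $K(f,e_{y_1},e_{z_1})\ne0$. Discard all partners of $z_1$, including $y_1$. Pick $y_2$ from the rest of the support, and continue in the same way. The array $K(f,e_{y_j},e_{z_i})$ vanishes for $j>i$ and is nonzero for $j=i$. So the maps $K(f,e_{y_j},\cdot\,)$ are linearly independent. The process thus ends after at most $\dim R(f)$ steps, which proves (\ref{count}).

Fix $x$. By (\ref{count}), each space $OR(e_x)=R(O'e_x)$ has a support of at most $D$ elements. We show that the same is true of the span of all these spaces.

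If not, there are distinct indices $y_0,\dots,y_D$, elements $O_i\in\cO$ and vectors $v_i\in R(e_x)$ with $\langle e_{y_i},O_iv_i\rangle\ne0$. Write each $O_i$ as a product of exponentials, and list all their generators as $a_1,\dots,a_n\in\cH$. The family
\[
O(t)=\ee^{t_1a_1}\cdots\ee^{t_na_n},\qquad t\in\mathbb R^n,
\]
is real-analytic and passes through every $O_i$. So none of the analytic functions $\langle e_{y_i},O(t)v_i\rangle$ vanishes identically, and neither does their product. For some $t$, the support of $O(t)R(e_x)$ then has more than $D$ elements, a contradiction.

The span of $\cO R(e_x)$ is $\cH$-invariant, contains $R(e_x)$, and lies in $Z_\alpha$. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{width}]
Call an $\cH$-invariant subspace \emph{small} if its dimension is at most $D$. The orthogonal projection of a small subspace onto a closed invariant subspace is again small. Let $U$ be the orthogonal complement of the span of all small subspaces. It is invariant and contains no nonzero small subspace.

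Let $\beta$ be a generator of $G$ or the inverse of one. Proposition~\ref{supp} gives $U\subset W_{\beta^{-1}}$. Hence $\beta(\gamma(v))=\gamma(Iv)$ for $v\in U$, where $I:U\to V$ is an isometry. By (\ref{inv}), $Ia=\epsilon(\beta)aI$ for $a\in\cH$.

The closed invariant subspace $IU$ therefore contains no nonzero small subspace either. Every small subspace projects to zero in it, so $IU\subset U$. It follows that $G$ preserves $\gamma(U)$, and $U\subset W$.

Thus $Z$ is the closed span of the projections onto $Z$ of the small subspaces. It is an orthogonal sum of small blocks, and every block in $Z$ is small. Larger blocks lie in $W$, apart from lines on which $\cH$ vanishes; such lines also lie in $W$ when $D=0$, since then $Z=0$. Theorem~\ref{main}(a) completes the proof.
\end{proof}

Proposition~\ref{supp} has a consequence for a single Hamiltonian, with arbitrary disorder.

\begin{corollary}\label{single}
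Suppose that every eigenvector of $a$ in $V_{\mathbb C}$ has more than $m^2(m-1)$ nonzero components. Then every symmetry of $a$ of width at most $m$ acts linearly on the fields. In particular, if $a$ has no finitely supported eigenvector, this holds for all its symmetries of finite width.
\end{corollary}

\begin{proof}
Let $G$ be generated by the symmetry $\alpha$. If $Z_{\alpha^{-1}}$ were nonzero, it would contain a nonzero invariant subspace with at most $D$ indices in its support. The complexification of that subspace would contain an eigenvector of $a$.
\end{proof}

The hypothesis cannot be dropped. Suppose that $a$ has a finitely supported invariant subspace with orthonormal basis $v_1,\dots,v_4$. Then $q=\gamma(v_1)\cdots\gamma(v_4)$ is conserved. Conjugation by $\ee^{\ii sq}$ is a symmetry of finite width, and it is nonlinear whenever $\sin 2s\neq0$.

The proof of Proposition~\ref{supp} used only the covariance of $K$ and the sparseness of its entries. Both hold if $\alpha$ is replaced by $\ii[Q,\cdot\,]$, where $Q$ is a conserved sum of uniformly bounded even terms of bounded range on $\mathbb Z^d$. So if $a$ has no finitely supported eigenvector, every such charge is quadratic up to a constant. No assumption on the spreading of wave packets, as made in \cite{MS}, is needed.

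\section{Ground states}

The Tenfold Way has a counterpart for mean-field ground states: the invariant quasi-particle vacua form symmetric spaces \cite{Z}. Maps from momentum space into these spaces underlie the Periodic Table of topological insulators \cite{Kitaev,Ryu,KZ}. Theorem~\ref{main} shows what many-body symmetries change in this picture.

\subsection{Quasi-particle vacua}

If $a\in\cH$ has trivial kernel, its ground state is the quasi-particle vacuum determined by the complex structure $J=a(-a^2)^{-1/2}$. Let $X$ be the set of all $J$ obtained in this way. Since $\cH=\cH_W\oplus\cH_Z$, we have
\[
X=X_W\times X_Z .
\]

The factor $X_W$ consists of \emph{all} orthogonal complex structures on $W$ that satisfy (\ref{lin}). Indeed, the polar part of a solution of (\ref{lin}) is again a solution. Conversely, a complex structure that solves (\ref{lin}) belongs to $\cH_W$ and is its own polar part. So $X_W$ is exactly the space of invariant vacua for the single-particle action $\rho$. In finite dimension its components are products of classical symmetric spaces \cite{Z,HHZ}.

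Anything new is confined to $X_Z$. Under the hypothesis of Theorem~\ref{width}, each of these states is a product over a fixed family of blocks, each of at most $D$ Majorana modes.

\subsection{Bloch Hamiltonians}

Suppose that $G$ contains the translations of a lattice with finitely many orbitals per cell, together with arbitrary further symmetries. The translations preserve $W$ and $Z$ and commute with $\cH$. They therefore commute with $\mathcal N$, and in (\ref{form}) they act on the factors $M_\sigma$ alone. At momentum $k$, the Hamiltonian on $Z_{\mathbb C}$ is
\[
\bigoplus_\sigma\big(h_\sigma(a)\otimes1+1\otimes\eta_\sigma(a;k)\big).
\]
The matrices $h_\sigma(a)$ do not depend on $k$. For almost every $k$, the commuting matrices $\eta_\sigma(a;k)$ have a common eigenbasis $\mu_j(k)$, independent of $a$.

The Bloch vectors on $Z_{\mathbb C}$ can thus be chosen as $v\otimes\mu_j(k)$, where $v$ is an eigenvector of the constant matrix $h_\sigma(a)$. Changing the Hamiltonian can change $v$ and the band energies, but it cannot change the functions $\mu_j(k)$. The freedom to wind the Bloch vectors over the Brillouin zone by choosing the Hamiltonian exists only on $W$, where the usual classification applies.

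\section{Conclusion}

The Tenfold Way was proved for symmetries that act linearly on the fields. We have shown that this hypothesis holds automatically on every infinite-dimensional block, for any group of parity-preserving automorphisms of the fermion algebra. For groups generated in width $m$, it holds on every block of dimension greater than $m^2(m-1)$. The remaining modes carry only finite matrices and commuting terms, and the two examples show that both do occur.

Three limitations should be stated. The Hamiltonians are bounded on single-particle space. Operators on an infinite Fock space that do not preserve the algebra $\cA$, such as those built from nonlocal Yangian charges, are not covered. Finally, we have not classified the finite non-classical blocks, and we do not claim that the bound on their size is optimal.

\end{document}
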